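\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{thm}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fy}{\mathfrak y}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\dd}[1]{\frac{\partial}{\partial #1}}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\T}{T}

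\begin{document}

\title[Auslander's criterion fails over complete intersections]{Auslander's freeness criterion fails over even dimensional complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local ring of even dimension $d$ and let $M$ be a finitely generated $R$-module, locally free on the punctured spectrum, with $\depth(M)=\depth(M^*)$. When $R$ is regular, a theorem of Auslander says that $M$ is free if $M\otimes_RM^*$ is torsion-free. Celikbas and Dao conjectured that the same is true when $R$ is a complete intersection with an isolated singularity. We disprove this conjecture in every even dimension $d\geq 6$. Our modules are reflexive and have finite projective dimension, and for modules of finite projective dimension the bound $d\geq 6$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are commutative Noetherian and modules are finitely generated. Given a local ring $(R,\fm,k)$ and an $R$-module $M$, we write $M^*=\Hom_R(M,R)$ and $U_R=\Spec(R)\setminus\{\fm\}$.

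The depth of $M\otimes_RM^*$ can detect whether $M$ is free. If $R$ is a normal domain, $M$ is torsion-free and $M\otimes_RM^*$ is reflexive, then $M$ is free \cite[3.3]{Au}. In general one cannot replace ``reflexive'' by ``torsion-free'' here. Auslander discovered in 1961 that, under a symmetry hypothesis on $M$, the possibility of doing so is governed by the parity of the dimension. The ramified case of his theorem rests on the work of Lichtenbaum \cite{Li}.

\begin{thm}[Auslander {\cite[3.7]{Au}}]\label{Aus}
Let $R$ be a regular local ring of even dimension and let $M$ be an $R$-module that is locally free on $U_R$. If $\depth(M)=\depth(M^*)$ and $\depth(M\otimes_RM^*)>0$, then $M$ is free.
\end{thm}

The parity comes from the \emph{depth formula}
$$\depth(M)+\depth(M^*)=\depth(R)+\depth(M\otimes_RM^*).$$
The rigidity of $\Tor$ over regular rings shows that this formula holds in the situation of Theorem \ref{Aus}. Thus $\depth(M\otimes_RM^*)$ is even, and being positive it is at least two. The statement is false in every odd dimension greater than one.

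Much of Auslander's theory has been carried over to singular rings, beginning with the work of Huneke and Wiegand \cite{HW1,HW2}. In their study of the depth formula, Celikbas and Dao proposed the following extension of Theorem \ref{Aus}.

\begin{conj}[Celikbas--Dao {\cite[3.8]{CD}}]\label{conj}
The conclusion of Theorem \ref{Aus} holds whenever $R$ is a complete intersection of even dimension with an isolated singularity.
\end{conj}

They gave two pieces of evidence. One is the case of hypersurfaces in unramified or equicharacteristic regular local rings \cite[3.7]{CD}. The other is the case of maximal Cohen-Macaulay modules in arbitrary codimension \cite[3.9]{CD}, which settles the conjecture in dimension two. Several related criteria do survive the passage to complete intersections. \v{C}esnavi\v{c}ius \cite{Ce} proved Dao's conjecture on the freeness of vector bundles whose endomorphism module has depth at least four, and further freeness criteria were obtained recently by Asgharzadeh, Celikbas and Sadeghi \cite{ACS}. In the negative direction, Heitmann \cite{He} showed that modules of finite projective dimension over general local rings need not be $\Tor$-rigid. Pham \cite{Ph} and Christensen, Gerko and Iyengar \cite{CGI} found nonprincipal ideals $I$ in one-dimensional Gorenstein domains such that $I\otimes_RI^*$ is torsion-free.

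Our aim is to show that Conjecture \ref{conj} is false, even for modules of finite projective dimension.

\begin{thm}\label{main}
Let $k$ be an infinite field and let $d\geq 6$ be an even integer. There exist a $d$-dimensional local complete intersection $R$ with residue field $k$ and an isolated singularity, and a reflexive $R$-module $M$, such that:
\begin{enumerate}
\item $M$ is locally free on $U_R$.
\item $\pd_R(M)=\frac d2+1$. In particular $M$ is not free.
\item $\depth(M)=\depth(M^*)=\frac d2-1$.
\item $M\otimes_RM^*$ is torsion-free.
\end{enumerate}
\end{thm}

A short argument (Proposition \ref{small}) excludes examples of finite projective dimension when $d\leq 4$. Hence we obtain:

\begin{cor}\label{sharp}
Let $d$ be a positive even integer. Then Conjecture \ref{conj} holds for all modules of finite projective dimension in dimension $d$ if and only if $d\leq 4$.
\end{cor}

We do not know whether the conjecture holds for modules of infinite projective dimension when $d=4$.

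In Section \ref{bundles} we reduce Theorem \ref{main} to finding a complex $D$, with homology of finite length and of amplitude three, such that $\Ext^{-1}_R(D,D)=0$. This uses Horrocks' correspondence between vector bundles and complexes \cite{Ho}. We then obtain $D$ as a universal extension, a device familiar from tilting theory \cite{Bo}, from a two-term complex $C$ and a module $N$ with $\Tor_2^R(C,N)=0$.

Section \ref{finite} contains the main construction, Theorem \ref{absorb}. It takes place over a complete intersection of quadrics, where $\Tor$ is computed by Tate's resolution \cite{Ta}. Truncating a graded module to finite length creates new classes in $\Tor_1$, and we cancel all of them against the generators of an auxiliary module. Building modules of finite length over a quadric by prescribing matrices for the variables is in the spirit of Dutta, Hochster and McLaughlin \cite{DHM}, though we use none of their results. In Section \ref{proofs} we pass to an isolated singularity of dimension $d$ and finish the proofs.

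\section{Depth of $M\otimes_RM^*$ and the vanishing of $\Ext^{-1}_R(D,D)$}\label{bundles}

In this section we translate Theorem \ref{main} into a problem about complexes with homology of finite length. We first fix some conventions.

Complexes are indexed homologically, $D[1]_i=D_{i-1}$ and $\HH^i(D)=\HH_{-i}(D)$. We write $\Hom(D,D')$ for the morphisms in the derived category of $R$ and set $\Ext^i_R(D,D')=\Hom(D,D'[i])$. If $\HH_i(D)=0$ for $i<n$ and $\HH_i(D')=0$ for $i>n$, then $\Hom(D,D')\cong\Hom_R(\HH_n(D),\HH_n(D'))$. In particular $\Hom(D,D')=0$ if the homology of $D$ lies strictly above that of $D'$; we then say that it vanishes \emph{for degree reasons}. The depth of the zero module is $\infty$.

\begin{prop}\label{horrocks}
Let $(R,\fm)$ be a Cohen-Macaulay local ring of even dimension $d\geq 6$ and let $D$ be a complex of $R$-modules with homology of finite length. Assume:
\begin{enumerate}
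\item $\HH_0(D)\neq 0\neq\HH_3(D)$, and $\HH_i(D)=0$ for $i<0$ and for $i>3$.
\item $\Ext^{-1}_R(D,D)=0$.
\end{enumerate}
Then there is a reflexive $R$-module $M$, locally free on $U_R$, such that $\pd_R(M)=\frac d2+1$, $\depth(M)=\depth(M^*)=\frac d2-1$ and $\depth(M\otimes_RM^*)>0$.
\end{prop}

\begin{proof}
Set $p=\frac d2+2$, so that $5\leq p\leq d-1$. Let $F$ be a minimal free resolution of $D$, let $G$ be the subcomplex $F_{p-1}\to\dots\to F_0$, and put $Y=\coker(F_{p+1}\to F_p)$. There is an exact triangle
\begin{equation}\label{tri}
G\to D\to Y[p]\to G[1].
\end{equation}
Since $F$ is split exact at each prime of $U_R$, the module $Y$ is locally free on $U_R$. As $R$ is Cohen-Macaulay, $\HH^i_\fm(G)=0$ for $i<d-p+1$. Thus (\ref{tri}) gives $\HH^j_\fm(Y)\cong\HH_{p-j}(D)$ for all $j<d$. Therefore $\depth(Y)=p-3=\frac d2-1\geq 2$, and $Y$ is reflexive by \cite[1.4.1]{BH}.

Put $M=Y^*$, so that $M^*\cong Y$. We have $\Ext^j_R(D,R)=0$ for $j<d$, and in particular for $j\leq p$. Hence
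$$0\to F_0^*\to F_1^*\to\dots\to F_{p-1}^*\to M\to 0$$
is a minimal free resolution. Since $F_0\neq0$, we get $\pd_R(M)=p-1=\frac d2+1$ and $\depth(M)=\frac d2-1$.

This resolution also shows that $M\simeq G^*[p-1]$. Tensoring (\ref{tri}) with $G^*[-1]$ we obtain an exact triangle
$$(G^*\otimes_RG)[-1]\to (G^*\otimes_RD)[-1]\to M\lten_RY\to G^*\otimes_RG.$$
The complex $G^*\otimes_RG$ consists of free modules in homological degrees at most $p-1$. So $\HH^i_\fm(G^*\otimes_RG)=0$ for $i<d-p+1$, which includes all $i\leq 1$. The homology of $G^*\otimes_RD$ has finite length, and so do the modules $\Tor_i^R(M,Y)$ for $i>0$. It follows that
$$\HH^0_\fm(M\otimes_RY)\cong\HH^0_\fm(M\lten_RY)\cong\HH^{-1}(G^*\otimes_RD)\cong\Ext^{-1}_R(G,D).$$
Finally $\Hom(Y[p],D[-1])$ and $\Hom(Y[p-1],D[-1])$ vanish for degree reasons. Hence (\ref{tri}) yields $\Ext^{-1}_R(G,D)\cong\Ext^{-1}_R(D,D)=0$.
\end{proof}

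Next we explain how to produce such a complex $D$. Let $C=(C_1\to C_0)$ be a two-term complex with $\HH_0(C)=k$ and $\HH_1(C)=E$. An element $e\in\soc(E)$ defines a chain map
$$\varphi_e\colon\; C\longrightarrow k\xrightarrow{\ 1\mapsto e\ }E\longrightarrow C[-1].$$
Since $\Hom(C,C[-1])\cong\Hom_R(k,E)$, every morphism from $C$ to $C[-1]$ is of this form.

\begin{lem}\label{glue}
Let $(R,\fm,k)$ be a local ring and let $N$ and $E$ be nonzero $R$-modules of finite length. Let $C=(C_1\to C_0)$ be a complex with $\HH_0(C)=k$ and $\HH_1(C)=E$. Assume:
\begin{enumerate}
\item $\Tor_2^R(C,N)=0$.
\item For each nonzero $e\in\soc(E)$, the map $\Tor_3^R(C,N)\to\Tor_4^R(C,N)$ induced by $\varphi_e$ is nonzero.
\end{enumerate}
Then there is a complex $D$, with homology of finite length, satisfying (1) and (2) of Proposition \ref{horrocks}.
\end{lem}

\begin{proof}
Let $(-)^\vee$ denote the Matlis dual, so that $\Ext^i_R(C,N^\vee)\cong\Tor_i^R(C,N)^\vee$ naturally in $C$. Choose generators $\kappa_1,\dots,\kappa_b$ of $\Ext^4_R(C,N^\vee)$. Put $B=(N^\vee)^b$ and let $\kappa\colon C\to B[4]$ be the morphism with components $\kappa_i$. The hypotheses say that
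\begin{equation}\label{dual}
\Hom(C,B[2])=0,\qquad\text{and}\qquad \kappa[-1]\circ\varphi_e\neq0\ \text{ for all nonzero } e\in\soc(E).
\end{equation}
As $\soc(E)\neq 0$, this forces $B\neq0$. Complete $\kappa$ to an exact triangle
$$B[3]\longrightarrow D\stackrel{\rho}{\longrightarrow}C\stackrel{\kappa}{\longrightarrow}B[4].$$
The nonzero homology modules of $D$ are $k$, $E$ and $B$, in degrees $0$, $1$ and $3$.

Let $\psi\colon D\to D[-1]$ be a morphism. Since $\Hom(B[3],C[-1])=0$ for degree reasons, we have $\rho[-1]\circ\psi=\varphi_e\circ\rho$ for some $e\in\soc(E)$. Composing with $\kappa[-1]$ gives $\kappa[-1]\circ\varphi_e\circ\rho=0$. Composition with $\rho$ is injective on $\Hom(C,B[3])$, because $\Hom(B[4],B[3])=0$. So $\kappa[-1]\circ\varphi_e=0$, and $e=0$ by (\ref{dual}).

Thus $\rho[-1]\circ\psi=0$, and $\psi$ factors through a morphism $D\to B[2]$. In the exact sequence
$$\Hom(C,B[2])\to\Hom(D,B[2])\to\Hom(B[3],B[2])$$
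both outer terms are zero. Therefore $\psi=0$.
\end{proof}

We close the section with the reason for the bound $d\geq 6$.

\begin{prop}\label{small}
Let $R$ be a Cohen-Macaulay local ring of dimension $2$ or $4$ and let $M$ be an $R$-module of finite projective dimension that is locally free on $U_R$. If $\depth(M)=\depth(M^*)$ and $\depth(M\otimes_RM^*)>0$, then $M$ is free.
\end{prop}

\begin{proof}
Suppose $M$ is not free. Since $\depth(M)=\depth(M^*)\geq2$, the Auslander-Buchsbaum formula gives $\dim(R)=4$ and $\pd_R(M)\in\{1,2\}$. Let $F$ be the minimal free resolution of $M$.

If $\pd_R(M)=1$, there is an exact sequence $0\to M^*\to F_0^*\to F_1^*\to\Ext^1_R(M,R)\to0$ in which the last module is nonzero and of finite length. Then $\depth(M^*)=2$ while $\depth(M)=3$, a contradiction.

If $\pd_R(M)=2$, then $\depth(M)=\depth(M^*)=2$. The acyclicity lemma \cite[I.1.8]{PS}, applied to $F\otimes_RM^*$, shows that $\Tor_i^R(M,M^*)=0$ for all $i>0$. The depth formula \cite[1.2]{Au} now gives $\depth(M\otimes_RM^*)=0$, again a contradiction.
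\end{proof}

\section{On the vanishing of $\Tor$ in finite length}\label{finite}

The goal of this section is to construct the complex $C$ of Lemma \ref{glue}. For now we work over a graded complete intersection, and a linear subspace plays the role of $N$. We begin by recalling Tate's resolution.

\begin{thm}[Tate {\cite[Theorem 4]{Ta}}]\label{tate}
Let $Q$ be a ring and let $(x_a)$ and $(h_j)$ be finite $Q$-regular sequences with $h_j=\sum_ac_{ja}x_a$. Adjoin to $Q/(\underline h)$ exterior variables $\theta_a$ of degree $1$ and divided power variables $\chi_j$ of degree $2$, with $\partial\theta_a=x_a$ and $\partial\chi_j=\sum_ac_{ja}\theta_a$. The resulting complex is a free resolution of $Q/(\underline x)$ over $Q/(\underline h)$.
\end{thm}

For the rest of the paper, $k$ is an infinite field and $s\geq2$ is an integer. Let
$$Q=k[\,y_a,\ z_{ja}\ :\ 0\leq a\leq 2s,\ \ 0\leq j\leq s+1\,]$$
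be a standard graded polynomial ring with homogeneous maximal ideal $\fn$. We set
$$f_j=\sum_{a=0}^{2s}y_az_{ja},\qquad S=Q/(f_0,\dots,f_{s+1}),\qquad \fy=(y_0,\dots,y_{2s})S.$$
Setting $z_{ja}=0$ for all $a\neq j$ turns the $f_j$ into the pairwise coprime monomials $y_jz_{jj}$, so the $f_j$ form a regular sequence. The ideal $\fy$ has grade $(2s+1)-(s+2)=s-1>0$, and hence $(0:_S\fy)=0$.

For an $S$-module $V$, or a bounded complex of $S$-modules, we write
$$\T_i(V)=\Tor_i^S(S/\fy,V).$$
Let $\Pi=\bigoplus_i\Pi_i$ be the tensor product of the exterior $k$-algebra on $\theta_0,\dots,\theta_{2s}$ and the divided power $k$-algebra on $\chi_0,\dots,\chi_{s+1}$. Unadorned tensor products are over $k$. By Theorem \ref{tate}, $\T_*(V)$ is the homology of $\Pi\otimes V$ for a module $V$, where the differential is
$$\partial=\sum_a\dd{\theta_a}\otimes y_a+\sum_{j,a}\theta_a\dd{\chi_j}\otimes z_{ja}.$$
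In particular $\T_0(V)=V/\fy V$ and $\T_i(k)=\Pi_i$. If $V$ is graded, then $\partial$ maps $\Pi_i\otimes V_t$ to $\Pi_{i-1}\otimes V_{t+1}$, so the homogeneous components of a cycle are cycles. We let $\Pi'\subseteq\Pi$ be the span of the monomials that do not involve $\chi_0$. Note that $\Pi'\otimes V$ is a subcomplex of $\Pi\otimes V$.

Here is the auxiliary module mentioned in the introduction. Its number of generators grows like $r^s$, while the two other dimensions appearing in the statement grow at most like $r^{s-1}$.

\begin{lem}\label{L}
Let $r\geq2$ be an integer and set $\ell=sr+1$. There is a graded $S$-module $L=L_0\oplus\dots\oplus L_\ell$ such that:
\begin{enumerate}
\item $\dim_kL_0=(r+1)^s$ and $\dim_kL_{\ell-1}=2^s(2s+1)$.
\item $(0:_L\fy)=L_\ell$, and $z_{s+1,a}L=0$ for all $a$.
\item The cycles in $\Pi_1\otimes L_0$ form a space of dimension $2s(r+1)^{s-1}$. For $t\geq1$, every cycle in $\Pi_1\otimes L_t$ is a boundary.
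\item Every cycle in $\Pi\otimes L_0$ lies in $\Pi'\otimes L_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Delta$ be the graded $k[u,v]$-module with basis $\{e_{i,j}: i,j\geq0,\ i+j\leq r\}$, where $e_{i,j}$ has degree $r-i-j$, and $ue_{i,j}=e_{i-1,j}$ and $ve_{i,j}=e_{i,j-1}$. Symbols with a negative index are zero. Dualizing the Koszul complex of $k[u,v]$ shows that
\begin{equation}\label{kos}
\Delta_{t-1}\xrightarrow{\ w\mapsto(vw,-uw)\ }\Delta_t^2\xrightarrow{\ (w,w')\mapsto uw+vw'\ }\Delta_{t+1}\longrightarrow0
\end{equation}
is exact for $1\leq t\leq r$.

Fix $q\in k\setminus\{0,1\}$. Let $A$ be the graded submodule of $\Delta\oplus\Delta$ such that $A_t=\Delta_t\oplus\Delta_t$ for $t\geq1$, and such that $A_0$ has the basis
$$g_j=(e_{r-j,j},\ q^je_{r-j,j}),\qquad 0\leq j\leq r.$$
For $0\leq j\leq r-1$ and $e=e_{r-1-j,j}$ we have $ug_j=(e,q^je)$ and $vg_{j+1}=(e,q^{j+1}e)$. Thus the map $(u,v)\colon A_0^2\to A_1$ is surjective, and its kernel has dimension $2(r+1)-2r=2$. In particular $A$ is generated by $A_0$.

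Let $\pi$ be the endomorphism $(w,w')\mapsto(0,w')$ of $\Delta\oplus\Delta$. Then $\Delta_0\oplus\Delta_0=A_0\oplus\pi A_0$, and the four commuting operators $u,v,u\pi,v\pi$ preserve $A$. Consider the Koszul complex of $A$ on $u,v$. By (\ref{kos}), a $1$-cycle with entries in $A_t$ is a boundary if $t\geq2$. If $t=1$, it has the form $(vw,-uw)$ with $w\in\Delta_0\oplus\Delta_0$, and it is a boundary when $w\in A_0$. Consequently $\HH_1(u,v;A)$ is spanned by the two-dimensional space of cycles with entries in $A_0$, together with the cycles
\begin{equation}\label{cyc}
(v\pi g,\ -u\pi g),\qquad g\in A_0.
\end{equation}

Now put $L=k[x]/(x^2)\otimes A^{\otimes s}$, where $\deg(x)=1$, and let the variables of $Q$ act as follows.
\begin{itemize}
\item Both $y_0$ and $z_{00}$ act as $x$ on the first factor.
\item For $1\leq i\leq s$, the variables $y_{2i-1},\ y_{2i},\ z_{i,2i-1},\ z_{i,2i}$ act as $u,\ v,\ v\pi,\ -u\pi$, respectively, on the $i$th copy of $A$.
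\item All the remaining variables act as zero.
\end{itemize}
These operators commute, have degree one and satisfy $f_j=0$ for all $j$. So $L$ is a graded $S$-module. Statements (1) and (2) hold because $A_0$, $A_{r-1}$ and $A_r$ have dimensions $r+1$, $4$ and $2$, and $(0:_A(u,v))=A_r$.

The cycles in $\Pi_1\otimes L$ are the Koszul $1$-cycles of $L$ on $y_0,\dots,y_{2s}$. By the K\"unneth formula, $\HH_1(\underline y;L)$ is the direct sum, over the $s+1$ factors of $L$, of $\HH_1$ of that factor tensored with $\HH_0$ of the others. Each $\HH_0$ is the degree zero part of its factor. The first factor has no cycle with entry of degree zero, so the cycles in $\Pi_1\otimes L_0$ form a space of dimension $s\cdot2\cdot(r+1)^{s-1}$. The remaining classes come from the cycle $\theta_0\otimes x$ of the first factor and from the cycles (\ref{cyc}). They are therefore spanned by the elements $\sum_a\theta_a\otimes z_{ia}g=\partial(\chi_i\otimes g)$ with $0\leq i\leq s$ and $g\in L_0$. This proves (3).

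For (4), let $w\in\Pi\otimes L_0$ be a cycle. Write $w=\sum_n\chi_0^{(n)}(w_n+\theta_0w_n')$, where $w_n$ and $w'_n$ involve neither $\theta_0$ nor $\chi_0$. Only $y_0$ and $z_{00}$ contribute to the component of $\partial w$ in $\Pi\otimes(x\otimes A_0^{\otimes s})$. Hence
$$0=\Big(\dd{\theta_0}+\theta_0\dd{\chi_0}\Big)w=\sum_{n\geq0}\chi_0^{(n)}w'_n+\sum_{n\geq1}\theta_0\chi_0^{(n-1)}w_n.$$
It follows that $w=w_0\in\Pi'\otimes L_0$.
\end{proof}

We can now prove the main result of this section. It approximates a graded module by a module of finite length without creating any new class in $\T_1$.

\begin{thm}\label{absorb}
Let $X$ be a graded $S$-module with $(0:_X\fy)=0$ and let $n$ be an integer. There exist a nonzero $S$-module $E$, annihilated by a power of $\fn$, and a homomorphism $\iota\colon X\to E$ such that:
\begin{enumerate}
\item The kernel of $\T_0(\iota)$ is contained in $(X/\fy X)_{>n}$.
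\item $\T_1(\iota)$ is surjective.
\item For each nonzero $e\in\soc(E)$ there is an index $a$ such that the class of $\theta_a\chi_0\otimes e$ in $\T_3(E)$ is not in the image of $\T_3(\iota)$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $r\geq 2$ so large that
\begin{equation}\label{big}
(r+1)^s\ \geq\ (2s+1)\Big(\dim_kX_n+2^s(2s+1)+2s(r+1)^{s-1}\Big).
\end{equation}
Let $L$ and $\ell\geq5$ be as in Lemma \ref{L}. Let $Z$ be the space of cycles in $\Pi_1\otimes L_0$, regarded as an $S$-module annihilated by $\fn$. Set
$$G=X/X_{>n}\ \oplus\ L/L_\ell\ \oplus\ Z\qquad\text{and}\qquad\Sigma=X_n\oplus L_{\ell-1}\oplus Z\subseteq G.$$
We view $G$ as the direct sum of the spaces $X_t$ $(t\leq n)$, $L_t$ $(t\leq\ell-1)$ and $Z$, and ``component'' refers to this decomposition. We have $\fn\Sigma=0$. The hypothesis on $X$ and Lemma \ref{L}(2) give $(0:_G\fy)=\Sigma$.

Choose $k$-linear maps $\alpha_a\colon L_0\to Z$ such that the map
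$$\Pi_1\otimes L_0\to Z,\qquad \sum_a\theta_a\otimes g_a\mapsto\sum_a\alpha_a(g_a)$$
is the identity on $Z$. By Lemma \ref{L}, the inequality (\ref{big}) reads $\dim_kL_0\geq\dim_k(\Pi_1\otimes\Sigma)$. So we can also choose $k$-linear maps $\beta_a\colon L_0\to\Sigma$ such that the map
$$L_0\to\Pi_1\otimes\Sigma,\qquad g\mapsto\sum_a\theta_a\otimes\beta_a(g)$$
is surjective. Extend the $\alpha_a$ and $\beta_a$ to $k$-linear endomorphisms of $G$ that vanish on all components other than $L_0$.

Let $E$ be the vector space $G$, on which $y_a$ acts as $y_a+\alpha_a$, on which $z_{s+1,a}$ acts as $z_{s+1,a}+\beta_a$, and on which the other variables act as before. The maps $\alpha_a$ and $\beta_a$ take values in $\Sigma$ and vanish on $\Sigma+\fn G$. Hence a product of two or more of the new operators equals the corresponding product of the old ones. Therefore $E$ is an $S$-module annihilated by a power of $\fn$. The action on $X/X_{>n}$ is unchanged, and we let $\iota$ be the composite $X\to X/X_{>n}\subseteq E$.

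The differential of $\Pi\otimes E$ is $\partial_E=\partial_G+\Psi$, where
$$\Psi=\sum_a\dd{\theta_a}\otimes\alpha_a+\sum_a\theta_a\dd{\chi_{s+1}}\otimes\beta_a.$$
For $w\in\Pi\otimes E$, we denote by $w_0$ its component in $\Pi\otimes L_0$. Then $\Psi w=\Psi w_0\in\Pi\otimes\Sigma$. As $\ell-1>1$, it follows that
\begin{equation}\label{comp}
\text{the component of $\partial_Ew$ in $\Pi\otimes L_1$ is $\partial_Lw_0$.}
\end{equation}

We prove (1). Since the $\alpha_a$ take values in $Z$, the projection of $E$ onto $X/X_{>n}$ commutes with each $y_a$. So $X/(X_{>n}+\fy X)\to E/\fy E$ is injective, as required.

We prove (2). For $g\in L_0$, Lemma \ref{L}(2) gives $\partial_E(\chi_{s+1}\otimes g)=\sum_a\theta_a\otimes\beta_a(g)$. Thus
\begin{equation}\label{bd}
\text{every element of $\Pi_1\otimes\Sigma$ is a boundary in $\Pi\otimes E$.}
\end{equation}
Let $w\in\Pi_1\otimes E$ be a cycle. By (\ref{comp}) we have $w_0\in Z$. The $Z$-component of $\partial_Ew$ is then $w_0$ itself, by the choice of the $\alpha_a$. So $w_0=0$. Hence $\partial_Gw=0$, and each component of $w$ is a cycle for both $\partial_G$ and $\partial_E$. We treat these components separately.

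Those in $\Pi_1\otimes\Sigma$ are boundaries by (\ref{bd}). Those in $\Pi_1\otimes X_t$ with $t<n$ are cycles of $\Pi\otimes X$. A component in $\Pi_1\otimes L_t$ with $1\leq t\leq\ell-2$ is a cycle of $\Pi\otimes L$. By Lemma \ref{L}(3) it equals $\partial_Gw'=\partial_Ew'-\Psi w'$ for some $w'\in\Pi_2\otimes L_{t-1}$, and this is a boundary in $\Pi\otimes E$ by (\ref{bd}). So the class of $w$ comes from $\T_1(X)$.

We prove (3). Let $e\in\soc(E)$. Then $y_ae+\alpha_a(e)=0$ in $G$ for all $a$. The second term lies in $Z$ and the first has no $Z$-component, so $e\in(0:_G\fy)=\Sigma$. Write $e=e'+e''$ with $e'\in X_n\oplus L_{\ell-1}$ and $e''\in Z$. Assume that for every $a$ the class of $\theta_a\chi_0\otimes e$ is in the image of $\T_3(\iota)$. We must show that $e=0$.

Fix $a$. There are $w\in\Pi_4\otimes E$ and a cycle $\xi\in\Pi_3\otimes X$ such that
\begin{equation}\label{eq}
\theta_a\chi_0\otimes e=\partial_Gw+\Psi w+\iota(\xi).
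\end{equation}
Comparing components in $\Pi\otimes L_1$ and using (\ref{comp}), we see that $\partial_Lw_0=0$. By Lemma \ref{L}(4), $w_0$ does not involve $\chi_0$, and so neither does $\Psi w=\Psi w_0$. Write $\Psi w=\omega'+\omega''$ with $\omega'\in\Pi'\otimes(X_n\oplus L_{\ell-1})$ and $\omega''\in\Pi'\otimes Z$.

The $Z$-component of (\ref{eq}) is $\theta_a\chi_0\otimes e''=\omega''$, which forces $e''=0$. Its component in $\Pi\otimes(X_n\oplus L_{\ell-1})$ is
$$\theta_a\chi_0\otimes e'-\omega'=\partial w'+\xi_n.$$
Here $w'$ is the component of $w$ in $\Pi_4\otimes(X_{n-1}\oplus L_{\ell-2})$, and $\xi_n$ is the component of $\xi$ in $\Pi_3\otimes X_n$. We may read this equation in the untruncated complex $\Pi\otimes(X\oplus L)$, where its right hand side is a cycle. Applying $\partial$ there, we find that
$$\chi_0\otimes y_ae'+\sum_b\theta_b\theta_a\otimes z_{0b}e'=\partial\omega'\in\Pi'\otimes(X\oplus L).$$
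Therefore $y_ae'=0$ in $X\oplus L$. This holds for every $a$, so $e'\in(0:_{X\oplus L}\fy)=L_\ell$. Since $e'\in X_n\oplus L_{\ell-1}$, we conclude that $e'=0$.
\end{proof}

To make use of Theorem \ref{absorb}(3), we need a module that carries the classes $\theta_a\chi_0$ and has no $\T_2$.

\begin{lem}\label{W}
There is a surjection $W\to k$ of graded $S$-modules such that $\T_2(W)=0$ and the image of $\T_3(W)\to\T_3(k)=\Pi_3$ contains $\theta_a\chi_0$ for every $a$.
\end{lem}

\begin{proof}
For $0\leq a\leq 2s$, let $Q_a$ be the polynomial ring obtained from $Q$ by setting $y_a=0$ and $z_{0b}=0$ for all $b\neq a$. Then $f_0Q_a=0$. Since $2s\geq s+1$ of the variables $y_b$ remain, $f_1,\dots,f_{s+1}$ is a regular sequence on $Q_a$, by specializing to coprime monomials as before. Put $W_a=Q_a/(f_1,\dots,f_{s+1})$. Then
$$\T_i(W_a)\cong\Tor_i^{Q/(f_0)}(Q/(\underline y),Q_a).$$
By Theorem \ref{tate}, the right hand side is the homology of the algebra obtained from $Q_a$ by adjoining $\theta_0,\dots,\theta_{2s}$ and $\chi_0$, with $\partial\theta_b=y_b$ for $b\neq a$, with $\partial\theta_a=0$ and with $\partial\chi_0=z_{0a}\theta_a$. This algebra is the tensor product over $k$ of the Koszul resolution of $k$ over $k[y_b:b\neq a]$ and the complex
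$$\cdots\longrightarrow \overline Q\,\theta_a\chi_0\stackrel{0}{\longrightarrow}\overline Q\,\chi_0\xrightarrow{\ z_{0a}\ }\overline Q\,\theta_a\stackrel{0}{\longrightarrow}\overline Q\longrightarrow 0,$$
where $\overline Q=Q_a/(\underline y)$. As $z_{0a}$ is one of the variables of $\overline Q$, we get $\T_2(W_a)=0$.

In $\Pi\otimes W_a$ we have $\partial(\theta_a\chi_0\otimes1)=\chi_0\otimes y_a+\sum_b\theta_b\theta_a\otimes z_{0b}=0$. So we may take $W=\bigoplus_aW_a$, mapped to $k$ by the sum of the canonical surjections.
\end{proof}

\begin{cor}\label{C}
There is a complex $C=(C_1\to C_0)$ of $S$-modules annihilated by a power of $\fn$, with $\HH_0(C)=k$ and $\HH_1(C)=E\neq0$, such that:
\begin{enumerate}
\item $\T_2(C)=0$.
\item For each nonzero $e\in\soc(E)$, the map $\T_3(C)\to\T_4(C)$ induced by $\varphi_e$ is nonzero.
\end{enumerate}
\end{cor}

\begin{proof}
Let $W$ be as in Lemma \ref{W}, and form exact sequences of graded $S$-modules
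$$0\to K\to W\to k\to0\qquad\text{and}\qquad0\to X\to F\to K\to0$$
with $F$ free. Then $(0:_X\fy)\subseteq(0:_F\fy)=0$. Let $\gamma_i\colon\T_i(k)\to\T_{i-1}(K)\to\T_{i-2}(X)$ be the composite of the connecting maps. Since $\T_2(W)=0=\T_1(F)$, the map $\gamma_2$ is injective and $\gamma_3$ is surjective. Moreover $\gamma_3(\theta_a\chi_0)=0$ for all $a$, because $\theta_a\chi_0$ comes from $\T_3(W)$.

The image of $\gamma_2$ is finite dimensional, so it lies in $(X/\fy X)_{\leq n}$ for some $n$. Let $\iota\colon X\to E$ be given by Theorem \ref{absorb} for this $n$. Pushing out along $\iota$ gives an exact sequence $0\to E\to F'\to K\to0$. By the Artin-Rees lemma, $E\cap\fn^tF'=0$ for some $t$. Put $C_1=F'/\fn^tF'$ and $C_0=W/\fn^tK$. We obtain an exact sequence
$$0\to E\to C_1\to C_0\to k\to0.$$
It receives a morphism from $0\to X\to F\to W\to k\to0$ that is $\iota$ on the left and the identity on the right. Hence, in the long exact sequence
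$$\cdots\to\T_{i+1}(k)\xrightarrow{\ \delta_{i+1}\ }\T_{i-1}(E)\to\T_i(C)\to\T_i(k)\xrightarrow{\ \delta_i\ }\T_{i-2}(E)\to\cdots$$
of the triangle $E[1]\to C\to k\to E[2]$, we have $\delta_i=\pm\T_{i-2}(\iota)\circ\gamma_i$. By parts (1) and (2) of Theorem \ref{absorb}, $\delta_2$ is injective and $\delta_3$ is surjective. This proves (1).

Let $e\in\soc(E)$ be nonzero and choose $a$ as in Theorem \ref{absorb}(3). Since $\delta_3(\theta_a\chi_0)=0$, the class $\theta_a\chi_0$ lifts to $\T_3(C)$. The map induced by $\varphi_e$ sends any such lift to the image of the class of $\theta_a\chi_0\otimes e$ under $\T_3(E)\to\T_4(C)$. The kernel of the latter map is the image of $\delta_5$, which is contained in the image of $\T_3(\iota)$. So (2) follows from the choice of $a$.
\end{proof}

\section{On the conjecture of Celikbas and Dao}\label{proofs}

The ring $S$ does not have an isolated singularity, and $S/\fy$ does not have finite length. In this section we correct both defects by one change of rings, and deduce the results stated in the introduction. We keep the notation of Section \ref{finite}. The first half of the next proof is a standard Bertini argument.

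\begin{lem}\label{change}
Let $t\geq2$ be an integer. There exist a complete intersection $R=Q_\fn/I$ of dimension $s-1$ with an isolated singularity, and a nonzero $R$-module $N$ of finite length, such that:
\begin{enumerate}
\item The surjection $Q_\fn\to S/\fn^tS$ factors through $R$.
\item For bounded complexes $C$ of $S/\fn^tS$-modules, there are isomorphisms $\Tor_i^R(C,N)\cong\T_i(C)$, natural with respect to chain maps.
\end{enumerate}
\end{lem}

\begin{proof}
List the variables $z_{ja}$ as $x_1,\dots,x_m$. Then $Q$ has $\nu=2s+1+m$ variables. The ideal
$$J=(y_0,\dots,y_{2s},\,x_1^t,\dots,x_m^t)$$
is $\fn$-primary and is generated by a regular sequence. Choose $\mu$ with $\fn^\mu\subseteq\fn^tJ$, and let $\mathcal A=Q_\mu\oplus Q_{\mu+1}$. Put $c=s+2+m$, so that $\nu-c=s-1$. We consider the sequences
$$\underline h=(f_0,\dots,f_{s+1},\,x_1^t,\dots,x_m^t)+\underline\epsilon,\qquad\underline\epsilon\in\mathcal A^c.$$

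Let $\overline k$ be an algebraic closure of $k$ and let $P\in\overline k^{\,\nu}$ be a nonzero point. If $\lambda$ is a variable that does not vanish at $P$, then $\mathcal A$ contains $\lambda^\mu$ and its products with all the variables. So the value and the first partial derivatives at $P$ of an element of $\mathcal A\otimes\overline k$ can be prescribed arbitrarily. Hence the $\underline\epsilon$ for which $\underline h$ vanishes at $P$, and has Jacobian matrix of rank less than $c$ there, form a set of codimension $c+(\nu-c+1)=\nu+1$. As $P$ varies in a $\nu$-dimensional family, the union of these sets is not Zariski dense. Since $k$ is infinite, we may choose $\underline\epsilon\in\mathcal A^c$ outside this union.

With this choice, $\Spec(Q/(\underline h))$ is smooth of dimension $s-1$ at each of its points other than the origin. Put $R=Q_\fn/(\underline h)$. Krull's height theorem gives $\dim(R)\geq s-1>0$, and therefore $\dim(R)=s-1$. Thus $\underline h$ is a regular sequence in $Q_\fn$, and $R$ has an isolated singularity. Statement (1) holds because $(\underline h)\subseteq(\underline f)+\fn^t$.

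We have $(\underline h)\subseteq J$, so $N=Q/J$ is an $R$-module of finite length. Write each entry of $\underline\epsilon$ as a combination of the given generators of $J$ with coefficients in $\fn^t$. Theorem \ref{tate} then provides an $R$-free resolution of $N$. It has exterior variables $\theta_a$ and $\sigma_l$, and divided power variables $\chi_j$ and $\tau_l$, where $1\leq l\leq m$. Modulo $\fn^t$ its differential is given by
$$\partial\theta_a=y_a,\qquad\partial\chi_j=\sum_az_{ja}\theta_a,\qquad\partial\sigma_l=0,\qquad\partial\tau_l=\sigma_l.$$
Its tensor product with $C$ is therefore $\Gamma\otimes(\Pi\otimes C)$, where $\Gamma$ is the complex of $k$-vector spaces formed by the $\sigma_l$ and $\tau_l$. Since $\partial\tau_l^{(n)}=\sigma_l\tau_l^{(n-1)}$, the homology of $\Gamma$ is $k$, in degree zero. This proves (2).
\end{proof}

The results of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{main}]
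Take $s=d+1$ and let $C$ be the complex of Corollary \ref{C}. Choose $t\geq2$ such that $\fn^t$ annihilates $C_0$ and $C_1$, and let $R$ and $N$ be as in Lemma \ref{change}. Then $R$ is a $d$-dimensional complete intersection with an isolated singularity, and $C$ is a complex of $R$-modules of finite length. Each $\varphi_e$ is a chain map between complexes of $S/\fn^tS$-modules. So Corollary \ref{C} and Lemma \ref{change}(2) show that $C$ and $N$ satisfy the hypotheses of Lemma \ref{glue}.

That lemma and Proposition \ref{horrocks} give a reflexive $R$-module $M$ satisfying (1), (2) and (3), with $\depth(M\otimes_RM^*)>0$. Since $M\otimes_RM^*$ is locally free on $U_R$ and has positive depth, it is torsion-free.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
Combine Theorem \ref{main} and Proposition \ref{small}.
\end{proof}

\begin{rmk}
Let $M$ be as in Theorem \ref{main}. As $M$ is not free, $M\otimes_RM^*$ is not reflexive (cf.\ \cite[3.3]{Au} or \cite[3.4]{CD}), so its depth is exactly one. The two sides of the depth formula are thus
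$$\depth(M)+\depth(M^*)=d-2\qquad\text{and}\qquad\depth(R)+\depth(M\otimes_RM^*)=d+1.$$
By \cite[1.2]{Au}, the last nonzero module $\Tor_i^R(M,M^*)$ occurs at $i=\pd_R(M)-\depth(M^*)=2$.
\end{rmk}

The ring constructed above has codimension $2(d+2)(d+3)$, and we have not tried to make this number small. We end with two questions that our method leaves open.

\begin{ques}
Does Conjecture \ref{conj} hold in dimension four? Does it hold, in every even dimension, for complete intersections of codimension two?
\end{ques}

\end{document}
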